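# A short proof of the probe–redundancy trade-off for approximate matrix powering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garg, He, Li, Papakonstantinou and Yang proved that a systematic data structure with $r$ bits of updatable redundancy needs $\Omega(n^2/r)$ amortized probes to approximate the entries of $M^k$, where $M$ is a symmetric substochastic $n\times n$ matrix. They use separate arguments for small and large $r$, and the first relies on random matrix theory. We give one elementary, self-contained proof for the whole range. It also gains a factor $\log n$, which makes the bound tight in their model. The idea is to place a fixed error-correcting code in the outer layers of a layered graph. The answers then determine residues that remain exactly uniform until many entries have been probed.

## 1. The problem and the result

Logarithms are base 2. The input is a symmetric $n\times n$ matrix $M$ with nonnegative entries and row sums at most 1. A *query* $(u,v)$ asks for $M^k[u,v]$ to within additive error $n^{-\alpha}$.

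We use the model of [GHLPY]. A data structure stores $M$ in read-only memory, together with $r$ bits of *redundancy* computed from $M$. A *probe* reads one entry of $M$. Computation, access to a random tape, and reading or rewriting the redundancy are free. The redundancy is the only information about $M$ carried from one query to the next.

The data structure knows in advance a sequence $Q$ of distinct queries. It *answers* $Q$ if, for every $M$, all its answers are correct with probability at least $1/2$. Its *cost* is the maximum over $M$ of the expected total number of probes.

### Previous results

The best bound we know of in this model is the main result of [GHLPY]. For explicit sequences of $\Theta(n^2)$ queries, it gives $\Omega(n^4/r)$ probes in the worst case, that is, $\Omega(n^2/r)$ per query. It is proved in two parts.

- **Theorem 3.1 of [GHLPY]** covers $3\le k\le n$, sufficiently large $\alpha$, and $\Omega(\log^2 n)\le r<\frac14 n\ln n$, with success probability $9/10$. The proof estimates the Jacobian of $M\mapsto M^k$. It then uses concentration of intermediate singular values, perturbation inequalities, a volume bound and an analysis of rounding boundaries.
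- **Theorem 4.6 of [GHLPY]** covers $2\le k\le n$, $\alpha>6$, and $10n\log n\le r\le n^2/1000$, with success probability $99/100$. The proof uses a different distribution, rank bounds for all large square submatrices of a random binary matrix, and a selection of edge-disjoint triples.

Both parts use a refinement, with exceptional sets of inputs, of a general min-entropy lifting theorem (Theorem 1.1 of [GHLPY]).

A related classical result is Abrahamson's time–space trade-off $TS=\Omega(n^4\log d)$ for computing a triple product or a cube exactly, with entries from a $d$-element subset of a field [Abr]. See also [BKW].

### Our result

Put $h=\lfloor n/12\rfloor$. The *targets* are the $h^2$ positions in the top right $h\times h$ corner of the matrix.

Call $Q$ *balanced* if it can be cut into at most $n$ consecutive *rounds*, none of which contains two queries in the same column. Listing a matrix by rows or by cyclic diagonals gives a balanced sequence.

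**Theorem.** For every $\alpha>6$ there is $c>0$ such that the following holds for all large $n$ and all $0\le r\le cn^2\log n$. Let $Q$ contain all the targets, and let a data structure with $r$ bits of redundancy answer $Q$.

**(a)** If $k\ge3$, its cost is $\displaystyle\Omega\Big(\frac{n^4\log n}{r+\log n}\Big)$.

**(b)** If $k=2$ and $Q$ is balanced, its cost is $\displaystyle\Omega\Big(\frac{n^4\log n}{r+n\log n}\Big)$.

The constants depend only on $\alpha$.

The two sequences in [GHLPY] list, by cyclic diagonals, the off-diagonal entries and the top right $n/3\times n/3$ block. Both are balanced and contain the targets. So the Theorem implies both results above, for the same sequences and on their entire parameter ranges. Lemma 1 below also proves the lifting theorem.

**What is new.** The main contribution is the proof. One hard distribution works for all $r$, there are no exceptional inputs, and the only tail bound used is Markov's inequality. The statement is also stronger:

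- It gains a factor $\log n$ and is tight (Section 6). For $r=O(n\log n)$ this factor is implicit in the block size used in [GHLPY].
- It covers every $\alpha>6$, every $k$, and $r$ down to $0$.
- For $k\ge 3$ it holds for every order of the queries.

**Credit for the ingredients.** Cutting a computation into blocks and taking a union bound over memory states is the method of Borodin and Cook [BC]. Treating a triple product as a linear function of its middle factor goes back to [Abr]. The link between linear codes and functions that resist bit fixing is from [CGH+], and the existence of the code is the Gilbert–Varshamov argument. A layered graph with heavy self-loops appears, with three random layers, in Section 4 of [GHLPY].

## 2. Removing the redundancy

A *partial assignment* $\sigma$ is an event that fixes the values of some input coordinates. We write $|\sigma|$ for their number.

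**Lemma 1.** Let $X$ be a random input. Suppose that $\Pr[f(X)=y\mid\sigma]\le\eta$ for all $y$ and all $\sigma$ with $|\sigma|\le q$. Consider a randomized algorithm that receives $r$ bits of advice, depending arbitrarily on $X$ and on its random tape. If it outputs $f(X)$ with probability at least $\rho$, then its expected number of probes is at least $(\rho-2^r\eta)q$.

*Proof.* Fix the tape and a string $a\in\{0,1\}^r$. Running the algorithm with advice $a$, whether or not this is the true advice, gives a decision tree. Its leaves of depth at most $q$ are disjoint events, each a partial assignment of size at most $q$. So the tree outputs $f(X)$ within $q$ probes with probability at most $\eta$.

Sum over $a$ and average over the tape. The actual algorithm is correct within $q$ probes with probability at most $2^r\eta$. Hence it makes more than $q$ probes with probability at least $\rho-2^r\eta$. ∎

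Take $f$ to be the vector of answers to $m$ queries, with $r\ge1$, $\eta=2^{-2r}$ and $\rho=0.99$. The lemma gives at least $0.49q/m$ probes per query. This is the lifting theorem of [GHLPY] in quantitative form: if the hypothesis holds for every $q=o(N)$, where $N$ is the input length, then $\Omega(N/m)$ probes per query are needed.

## 3. Products that stay uniform

Let $p$ be a power of two. In this section all products are taken modulo $p$.

**Lemma 2.** There is a matrix $G\in\{0,1\}^{h\times5h}$ with the following property. If $x\in\mathbb Z_p^{5h}$ has at most $h$ fixed coordinates, and the others are independent and uniform, then $Gx$ is uniform on $\mathbb Z_p^h$.

*Proof.* Choose $G$ uniformly at random. For nonzero $z\in\mathbb F_2^h$, the vector $z^{\mathsf T}G$ is uniform on $\mathbb F_2^{5h}$. Its Hamming weight $w$ therefore satisfies
$$\Pr[w\le h]\le 4^h\,\mathbb E[4^{-w}]=\big(4\cdot(5/8)^5\big)^h<2^{-h}.$$
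By a union bound, we can fix $G$ so that all these weights exceed $h$. Then $G$ keeps rank $h$ over $\mathbb F_2$ after any $h$ columns are deleted.

So among the free coordinates of $x$ there are $h$ whose columns in $G$ form a matrix of odd determinant. That matrix is invertible modulo $p$. Once all other coordinates are fixed, $Gx$ is a bijective function of these $h$ uniform coordinates. ∎

Fix this $G$. Let $X$ be a uniformly random matrix over $\mathbb Z_p$ with $5h$ rows, and condition on a partial assignment $\sigma$ to its entries. Call a column *heavy* if $\sigma$ fixes more than $h$ of its entries, and *light* otherwise. There are at most $|\sigma|/h$ heavy columns.

**Lemma 3.** Conditioned on $\sigma$:

1. The entries of $GX$ in light columns are jointly uniform.
2. If $X$ is $5h\times5h$ and $|\sigma|\le h^2$, then all entries of $GXG^{\mathsf T}$ are jointly uniform.

*Proof.* Condition further on all entries in the heavy columns of $X$. The light columns remain independent, and applying Lemma 2 to each gives (1).

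In (2) there are at most $h$ heavy columns. Thus each row of $GX$ has at most $h$ fixed entries, and all the remaining entries of $GX$ are independent and uniform. Apply Lemma 2 to each row. ∎

## 4. Reading the product from a matrix power

Set
$$s=\Big\lfloor\frac{\alpha-6}{10}\log n\Big\rfloor,\qquad p=2^s,\qquad \delta=\frac1{p^3n^2},\qquad \ell=\min(k,3).$$
Then $n^{-\alpha}\le n^{-6}p^{-10}\le\delta^\ell/p$. Take $n$ large enough that $p\ge512$.

Choose disjoint layers $L_0,\dots,L_\ell\subseteq[n]$. The layer $L_0$ consists of the first $h$ indices, $L_\ell$ consists of the last $h$, and each inner layer has size $5h$. This is possible because $12h\le n$. The targets are exactly the pairs in $L_0\times L_\ell$.

Join consecutive layers by undirected edges, with the following matrices of weights:
$$k\ge3:\qquad L_0\ \overset{G}{\longleftrightarrow}\ L_1\ \overset{X}{\longleftrightarrow}\ L_2\ \overset{G^{\mathsf T}}{\longleftrightarrow}\ L_3,\qquad Y=GXG^{\mathsf T};$$
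$$k=2:\qquad L_0\ \overset{G}{\longleftrightarrow}\ L_1\ \overset{X}{\longleftrightarrow}\ L_2,\qquad Y=GX.$$
Here $X$ has independent uniform entries in $\{0,\dots,p-1\}$. The product $Y$ is taken over the integers and is indexed by the targets.

Let $A$ be the $n\times n$ weighted adjacency matrix of this graph. The hard input is
$$M=\Big(1-\frac1k\Big)I+\frac\delta kA .$$
It is symmetric and nonnegative. It is substochastic because the row sums of $\delta A$ are at most $\delta pn\le1$. A probe to $M$ can be simulated with at most one probe to $X$.

**Lemma 4.** A correct answer to a target query $(u,v)$ determines $Y[u,v]$.

*Proof.* Expand
$$M^k=\sum_{j=0}^k b_j(\delta A)^j,\qquad b_j=\binom kj k^{-j}\Big(1-\frac1k\Big)^{k-j}.$$
The $b_j$ sum to 1, and $b_\ell\ge\ell^{-\ell}(1-1/k)^k\ge1/108$.

A walk from $L_0$ to $L_\ell$ has length $\ell$ or at least $\ell+2$. The walks of length $\ell$ give $A^\ell[u,v]=Y[u,v]$. For $j\ge\ell+2$, there are at most $n^{j-1}$ walks of length $j$ from $u$ to $v$, each of weight at most $p^j$. Hence
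$$(\delta A)^j[u,v]\le\frac{(\delta pn)^j}{n}\le\frac{(\delta pn)^{\ell+2}}n\le\delta^\ell\cdot\delta^2p^5n^4=\frac{\delta^\ell}p .$$
So $M^k[u,v]$ is within $\delta^\ell/p$ of $b_\ell\delta^\ell\, Y[u,v]$, and a correct answer is within $2\delta^\ell/p$ of that number. Dividing the answer by $b_\ell\delta^\ell$ gives the integer $Y[u,v]$ with error at most $216/p<1/2$. Rounding recovers it. ∎

## 5. Proof of the Theorem

Run the data structure on the random input $M$. Put
$$m=\Big\lceil\frac{r+2}s\Big\rceil=O\Big(1+\frac r{\log n}\Big),$$
so that $2^rp^{-m}\le1/4$. Choose $c$ small enough that $m\le h^2/4$. A *block* is a run of consecutive queries of $Q$.

> **Claim.** Suppose that, given any $\sigma$ with $|\sigma|\le q$, some $m$ targets in a block have jointly uniform values of $Y\bmod p$. Then the expected number of probes during that block is at least $q/4$.

Indeed, let $f(X)$ list $Y\bmod p$ at all targets of the block. Treat the redundancy at the start of the block as advice. By Lemma 4, the data structure computes $f(X)$ with probability at least $1/2$. Lemma 1 with $\eta=p^{-m}$ proves the Claim.

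**(a)** Take $\lfloor h^2/m\rfloor$ disjoint blocks with $m$ targets each. By Lemma 3(2), the Claim applies to each with $q=h^2$. The cost is at least
$$\Big\lfloor\frac{h^2}m\Big\rfloor\frac{h^2}4=\Omega\Big(\frac{n^4\log n}{r+\log n}\Big).$$

**(b)** Cut $Q$ into blocks of $d=\lceil4mn/h^2\rceil$ rounds, the last possibly shorter. There are at most $n/d+1\le h^2/(2m)$ blocks, and each has at most $d$ targets in any column.

Consider a block with $t\ge m$ targets, and put $q=(t-m)h/d$. If $|\sigma|\le q$, at most $dq/h=t-m$ of its targets lie in heavy columns, so at least $m$ lie in light columns. By Lemma 3(1) and the Claim, the block costs at least $(t-m)h/(4d)$. This bound is trivial when $t<m$.

The values of $t$ sum to $h^2$, and $d=O(1+r/(n\log n))$. So the total cost is at least
$$\frac h{4d}\Big(h^2-m\cdot\frac{h^2}{2m}\Big)=\frac{h^3}{8d}=\Omega\Big(\frac{n^4\log n}{r+n\log n}\Big).\qquad∎$$

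## 6. Tightness and scope

**Both bounds are tight.** An answer can be stored in $w=\Theta(\log n)$ bits. Cut $Q$ into groups of $1+\lfloor r/w\rfloor$ queries. At the first query of each group, read all of $M$ and write the group's other answers into the redundancy. In the range of the Theorem this costs $O(n^4\log n/(r+\log n))$, matching (a).

For $k=2$, one can instead read a row and a column for each query, at total cost $O(n^3)$. The better of the two methods matches (b). The first method uses updates and advance knowledge of $Q$, so we do not claim tightness for read-only redundancy.

**Part (b) needs a condition on the order.** Suppose $Q$ lists $M^2$ in $a\times a$ tiles, with $a=\lfloor\sqrt{r/w}\rfloor$. Each tile can be computed with $2an$ probes and stored, for a total cost of $O(n^3/a)$. At $r=\Theta(n\log n)$ this is $O(n^{5/2})$, well below $n^4/r$.

**Other results.** The paper [GHLPY] also proves separate bounds for set disjointness and approximate distances, with a short proof in its Appendix C. We do not treat those here.
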